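\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\def\spin{\mathrm{Spin}^c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\widetilde}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title{Finite covers and cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a closed oriented irreducible $3$--manifold which is not a graph manifold. We show that $\pi_1(Y)$ has a normal subgroup of finite index such that no nontrivial surgery on a nontrivial knot with homotopy class in this subgroup gives back the oriented manifold $Y$. Hence all such knots are determined by their complements. We also show that at most one nontrivial surgery on a nontrivial null-homologous knot gives back the ambient manifold, if the fundamental group is residually finite solvable or is normally generated by the knot.
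\end{abstract}

\section{Introduction}

A homeomorphism between two $3$--manifolds lifts to all of their characteristic finite covers, and by the work of Agol and Wise these covers usually carry a great deal of homology. We combine these facts with signatures and Floer homology to obstruct cosmetic surgeries.

Our manifolds are connected and oriented, and $\cong$ stands for an orientation preserving homeomorphism. A knot is {\it trivial} if it bounds an embedded disk. The result of $r$--surgery on $K\subset Y$ is written $Y_r(K)$.

\begin{defn}
Surgeries on $K$ with slopes $r\ne s$ are {\it purely cosmetic} if $Y_r(K)\cong Y_s(K)$. The knot $K$ is {\it determined by its complement} if every knot in $Y$ with the same oriented exterior is carried to $K$ by an orientation preserving homeomorphism of $Y$.
\end{defn}

\begin{conj}\label{conj}{\rm\cite[Problem~1.81]{Kirby}}
A knot in a closed $3$--manifold whose exterior is irreducible and is not a solid torus has no purely cosmetic surgeries.
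\end{conj}

One may replace the knot by the core of one of the two surgeries. So the conjecture, taken over all $Y$, is equivalent to the assertion that $Y_r(K)\not\cong Y$ for $r\ne\infty$. This assertion implies that $K$ is determined by its complement.

Knots in $S^3$ are determined by their complements \cite{GL}, and a proof of Conjecture~\ref{conj} for them has been announced in \cite{OAI}, after the reductions in \cite{NW,Han,DLM}. For $b_1(Y)>0$, Lackenby \cite{La} studied null-homotopic knots, and Ni \cite{Ni} proved that cosmetic slopes on a null-homologous knot agree up to sign when removing the knot raises the Thurston norm of every nonzero class. The complement problem has been solved for null-homologous knots in L-spaces by Gainullin \cite{Gai}. Lee \cite{Lee} solved it for spherical manifolds, and for knots in rational homology spheres whose homology class is nonzero and isotropic. Daemi and Lidman \cite{DL} treated null-homotopic knots under a nondegeneracy hypothesis on $Y$. According to \cite[Section~1.2]{Lee}, all null-homotopic knots are covered by the paper cited there as [DMR].

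Our main theorem passes from the trivial homotopy class to a subgroup of finite index. The RFRS condition is recalled in Section~2.

\begin{thm}\label{thm:Main}
Suppose $Y$ is a closed irreducible $3$--manifold which is not a graph manifold, or more generally a closed $3$--manifold with virtually RFRS fundamental group. Then there is a finite regular cover $\wt Y\to Y$ with the following property. If $K\subset Y$ is a nontrivial knot which lifts to $\wt Y$, then
$$Y_r(K)\not\cong Y\quad\text{for every }r\ne\infty.$$
In particular, $K$ is determined by its complement.
\end{thm}

The cover depends only on $Y$. The hypothesis on $K$ concerns only its homotopy class, and the conclusion concerns surgeries in $Y$ itself. For example, for each closed hyperbolic $Y$ there is an $m\ge1$ such that the theorem applies to every nontrivial knot homotopic to a product of $m$th powers.

If we allow one exceptional slope, we can treat knots which do not lift.

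\begin{thm}\label{thm:Two}
Suppose $K$ is a nontrivial null-homologous knot in a closed $3$--manifold $Y$, and that one of the following holds:

{\rm(a)} $\pi_1(Y)$ is residually finite solvable;

{\rm(b)} $K$ normally generates $\pi_1(Y)$.

\noindent Then $Y_r(K)\cong Y$ for at most one slope $r\ne\infty$. Hence, up to orientation preserving homeomorphism, at most two knots in $Y$ have the oriented exterior of $K$.
\end{thm}

The bound two is the one which the Cyclic Surgery Theorem gave for knots in $S^3$ \cite{CGLS}. See \cite{IJT} for other bounds on the number of cosmetic surgeries. We do not prove Conjecture~\ref{conj} in general: Theorem~\ref{thm:Main} leaves out the knots which do not lift, and Theorem~\ref{thm:Two} allows one slope where none is expected.

To prove Theorem~\ref{thm:Main}, we close up the trace of a cosmetic surgery to a definite $4$--manifold. Its finite covers are again definite, and this forces $K$ to climb a whole tower of covers, until it is null-homotopic. We claim no priority for the null-homotopic case. We have not seen the paper [DMR], so we include a proof of that case in Section~\ref{sect:Null}. Theorem~\ref{thm:Two} rests on two convexity arguments, together with Lee's monotonicity of correction terms \cite{Lee} in case (a) and the filtered instanton homology of \cite{DLM} in case (b).

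\section{Non-triviality theorems}

We need two existence results, one for finite quotients and one for $SU(2)$ representations.

\begin{defn}\label{defn:Series}
Fix an integer $d\ge1$. For a finitely generated group $A$, let $A_1=A^1$ be the intersection of all subgroups of index at most $d$, and let
\begin{align*}
A_{i+1}&=\ker\big(A_i\to (H_1(A_i)/\Tors)\otimes\Z/i!\,\big),\\
A^{i+1}&=\ker\big(A^i\to H_1(A^i)\otimes\Z/i!\,\big).
\end{align*}
These are normal subgroups of finite index in $A$, and isomorphisms of groups respect them.
\end{defn}

Following Agol \cite{Agol1}, a group $B$ is {\it RFRS} if it has a chain $B=B(0)\supset B(1)\supset\cdots$ of normal subgroups of finite index, with trivial intersection, such that each map $B(j)\to B(j)/B(j+1)$ factors through $H_1(B(j))/\Tors$. If $Y$ is closed, irreducible and not a graph manifold, then $\pi_1(Y)$ is virtually RFRS \cite{Agol1,Agol2,PW}. The same holds for nonpositively curved graph manifolds \cite{Liu}.

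\begin{lem}\label{lem:Residual}
If $A$ is virtually RFRS, then $\bigcap A_i=1$ for all large $d$. If $A$ is residually finite solvable, then $\bigcap A^i=1$ for $d=1$.
\end{lem}
\begin{proof}
Take $d$ at least the index of an RFRS subgroup $B$, so that $A_1\subset B(0)$. Suppose $A_i\subset B(j)$. After increasing $i$, we may assume that $i!$ annihilates $B(j)/B(j+1)$. The map $A_i\to B(j)/B(j+1)$ factors through $H_1(A_i)/\Tors$, so $A_{i+1}\subset B(j+1)$. This proves the first assertion. The same induction, applied to the derived series of a finite solvable quotient of $A$, shows that this quotient kills some $A^i$.
\end{proof}

The next result is a case of a theorem of Kronheimer and Mrowka.

\begin{thm}\label{thm:KM}{\rm\cite[Theorem~7.21]{KMsuture}}
Suppose $Z$ is a closed irreducible $3$--manifold, and $w$ is a line bundle with odd degree on an embedded torus in $Z$. Then the instanton homology $I_*(Z)_w$ is nonzero.
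\end{thm}

We regard $SU(2)$ as the group of unit quaternions. The closure used below comes from \cite{KMsuture}, and holonomy perturbations on it appear in the work of Sivek and Zentner \cite{SZ}.

\begin{prop}\label{prop:Pillow}
Suppose $M$ is a compact $3$--manifold whose boundary is an incompressible torus, and $\mu,\lambda$ is a basis of $\pi_1(\partial M)$. Let $g\co\mathbb R\to\mathbb R$ be continuous, odd and $2\pi$--periodic. Then there are a representation $\varphi\co\pi_1(M)\to SU(2)$ and real numbers $\alpha,\beta$ with
$$\varphi(\mu)=e^{i\alpha},\quad\varphi(\lambda)=e^{i\beta},\quad\beta=\frac\pi2+g(\alpha).$$
\end{prop}
\begin{proof}
By collapsing closed summands, we may assume $M$ is irreducible. Since $\Hom(\pi_1(M),SU(2))$ is compact, uniform approximation allows us to assume $g$ is smooth.

Let $F$ be a genus one surface with one boundary component, and let $c,c'\subset F$ be simple closed curves meeting once. Form
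$$Z=M\cup(\partial M\times[0,1])\cup(F\times S^1),$$
gluing $\lambda\times1$ to the circle factor. The pieces are irreducible with incompressible boundary, so $Z$ is irreducible. Let $w$ be dual to $c\times\mathrm{pt}$, and trivialize it away from this curve. It has odd degree on $c'\times S^1$, so $I_*(Z)_w\ne0$.

Let $N$ be a tubular neighborhood of $\mu\times\frac12$, with meridian $m$. The complement of $N$ in the collar is the product of $\mu$ with a pair of pants. Base and orient $m$ so that $\lambda\times0=(\lambda\times1)\cdot m$ in its fundamental group. By a lemma of Floer (\cite[Lemma~5]{BD}, \cite[Section~2]{KMDehn}), the Chern--Simons functional has a holonomy perturbation supported in $N$ whose critical points are flat outside $N$ and have, up to conjugation, holonomies $e^{i\alpha}$ along $\mu$ and $e^{ig(\alpha)}$ along $m$, for some $\alpha$. Instanton homology is unchanged by such a perturbation; see \cite[Section~4]{SZ} or \cite[Section~4]{LPZ}. Hence there is a critical point.

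Its holonomies along the two factors of $c'\times S^1$ anticommute, so its holonomy along $\lambda\times1$ is traceless. If $e^{i\alpha}\ne\pm1$, this holonomy commutes with $e^{i\alpha}$ and so equals $\pm i$. If $e^{i\alpha}=\pm1$, then $g(\alpha)=0$ and we are free to conjugate it to $i$. Thus the restriction to $M$ has $\beta=\pm\frac\pi2+g(\alpha)$. If the sign is negative, conjugate by $j$, which replaces $(\alpha,\beta)$ by $(-\alpha,-\beta)$.
\end{proof}

\section{The surgery cobordism}

In this section $K$ is a null-homologous knot in a closed manifold $Y$, with exterior $M$, meridian $\mu$ and Seifert longitude $\lambda$. Put
$$G=\pi_1(M),\quad\Gamma=\pi_1(Y),\quad Q=G/\ncl{\mu,\lambda}=\Gamma/\ncl K.$$
Since $H_1(Y_{p/q}(K))$ is isomorphic to $H_1(Y)\oplus\Z/p$, only the slopes $1/t$ with $t\in\Z$ can give back $Y$. Write $Y_{1/t}=Y_{1/t}(K)$, so that $Y_{1/0}=Y$, and let
$$p_t\co\pi_1(Y_{1/t})\to Q$$
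be the natural surjection. The core $K_t\subset Y_{1/t}$ is isotopic to $\lambda$. It is null-homologous, and its $1/s$--surgery is $Y_{1/(t+s)}$. The only slope that can bound a disk in $M$ is $\lambda$. So if $K$ is nontrivial, then $\partial M$ is incompressible and every $K_t$ is nontrivial.

\begin{construction}
For $n\ge1$, attach $2$--handles to $Y\times[0,1]$ along $n$ copies of $K$, pushed off along $\lambda$, each with framing $\lambda+\mu$. We get a cobordism $W_n$ from $Y$ to $Y_{1/n}$ with $\sign(W_n)=n$ and $\pi_1(W_n)=Q$. The inclusions of its ends induce $p_0$ and $p_n$. \qed
\end{construction}

\subsection{Signatures of finite covers}

A finite quotient of $Q$, of order $k$, gives regular covers $\wt M$, $\wt Y$, $\wt Y_{1/t}$ and $\wt W_n$. The preimage of $K$ is a $k$--component link $L\subset\wt Y$, with meridians $\mu_j$ and framings $\lambda_j$ lifted from $\mu$ and $\lambda$.

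\begin{lem}\label{lem:Sign}
Suppose $n\ge1$, and some orientation preserving homeomorphism $f\co Y\to Y_{1/n}$ lifts to a homeomorphism $\wt Y\to\wt Y_{1/n}$. Then each component of $L$ is rationally null-homologous. Moreover, if $\Lambda$ is the rational linking matrix of the framed link $L$, then $I+n\Lambda$ is positive definite.
\end{lem}
\begin{proof}
Glue the ends of $W_n$ by $f$, and the ends of $\wt W_n$ by its lift. We get a closed oriented $4$--manifold and a $k$--fold cover of it. The signature of closed manifolds is multiplicative in finite covers, so Novikov additivity gives
$$\sign(\wt W_n)=k\cdot\sign(W_n)=kn.$$
The intersection form of $\wt W_n$ descends to the kernel of
$$\Q^{kn}=H_2(\wt W_n,\wt Y;\Q)\to H_1(\wt Y;\Q).$$
So this map is zero, and the form is positive definite on $\Q^{kn}$. Its matrix is $I+J\otimes\Lambda$, where $J$ is the $n\times n$ matrix of ones. Its value on $(v,\dots,v)$ is $n\,v^T(I+n\Lambda)v$.
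\end{proof}

\begin{lem}\label{lem:Concave}
In the situation of Lemma~\ref{lem:Sign}, suppose also that $\wt Y\cong\wt Y_{1/m}$ for some $0<m<n$. Then each $\lambda_j$ is torsion in $H_1(\wt M)$.
\end{lem}
\begin{proof}
Let $A$ be the kernel of $H_1(\wt M)\to H_1(\wt Y)/\Tors$. It contains all $\mu_j$ and $\lambda_j$. The $\mu_j$ form a basis of $A\otimes\Q$, in which $\lambda_i=\sum_j\Lambda_{ij}\mu_j$. For $0\le t\le n$ the matrix $I+t\Lambda$ is positive definite. So for integers $t$ in this range,
$$|\Tors\,H_1(\wt Y_{1/t})|=[A:\langle\mu_j+t\lambda_j\rangle]=|\Tors\,H_1(\wt Y)|\cdot\det(I+t\Lambda).$$
Hence $\log\det(I+t\Lambda)$ vanishes at $t=0,m,n$. This function is the sum of $\log(1+t\kappa)$ over the eigenvalues $\kappa$ of $\Lambda$, so it is strictly concave on $[0,n]$ unless $\Lambda=0$.
\end{proof}

\subsection{Correction terms}

For a closed $3$--manifold $Z$ with a torsion Spin$^c$ structure $\mathfrak t$, let $\underline d(Z,\mathfrak t)$ be the twisted correction term of Behrens and Golla. Suppose $(V,\mathfrak s)$ is a negative semidefinite cobordism from $(Z',\mathfrak t')$ to $(Z,\mathfrak t)$, with $\mathfrak t,\mathfrak t'$ torsion and $H_1(Z';\Q)\to H_1(V;\Q)$ injective. Then \cite[Theorem~4.1]{BG} says that
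\begin{equation}\label{eq:BG}
c_1(\mathfrak s)^2+b_2^-(V)\le4\underline d(Z,\mathfrak t)-4\underline d(Z',\mathfrak t')+2b_1(Z)-2b_1(Z').
\end{equation}
Let $D(Z)$ be the sum of $\underline d(Z,\mathfrak t)$ over all torsion $\mathfrak t$. For rational homology spheres the next lemma is due to Lee \cite[Section~1.3]{Lee}, and we adapt the argument given there.

\begin{lem}\label{lem:Lee}
Suppose $C\subset Z$ is a knot with a framing which is torsion in $H_1(Z-C)$. Let $Z'$ be the $(+1)$--surgery on $C$ relative to this framing. Then $D(Z')\le D(Z)$, and the inequality is strict unless $C$ is null-homologous.
\end{lem}
\begin{proof}
Let $W$ be the $2$--handle cobordism from $Z$ to $Z'$, and let $o$ be the order of $[C]\in H_1(Z)$. Then $H_2(W)=H_2(Z)\oplus\Z E$, where $E$ maps to $o$ times the generator of $H_2(W,Z)$. The rational class $e=E/o$ has square $1$, and $H_2(Z;\Q)$ is the radical of the intersection form.

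The dual knot in $Z'$ has the same torsion framing, so the same description holds from the other end. In particular, $H_2(Z';\Q)$ is also the radical, the corresponding class of square $1$ is $\pm e$ modulo the radical, and both ends induce isomorphisms onto $H_1(W;\Q)$.

Let $S$ be the set of Spin$^c$ structures on $W$ which are torsion on $Z$, or equivalently on $Z'$. For $\mathfrak s\in S$ put $x(\mathfrak s)=\langle c_1(\mathfrak s),e\rangle$, so that $c_1(\mathfrak s)^2=x(\mathfrak s)^2$. Every Spin$^c$ structure on $Z$ extends over $W$. Its extensions form an orbit of $H^2(W,Z)=\Z$, whose generator changes $x$ by $\pm2$. The same is true for $Z'$. Hence
$$S_0=\{\mathfrak s\in S\mid-1<x(\mathfrak s)\le1\}$$
restricts bijectively to the torsion Spin$^c$ structures on each end. Summing (\ref{eq:BG}) for $V=-W$ over $S_0$, we get
$$4D(Z)-4D(Z')\ge\sum_{\mathfrak s\in S_0}\big(1-x(\mathfrak s)^2\big)\ge0.$$
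If $D(Z)=D(Z')$, then $x$ takes only odd integer values on $S$. A class in $H^2(W)$ which vanishes on $H_2(Z)$ and takes the value $1$ on $E$ preserves $S$ and changes $x$ by $2/o$. So $o=1$.
\end{proof}

\subsection{Null-homotopic knots}\label{sect:Null}

\begin{thm}\label{thm:Null}
Suppose $K\subset Y$ is a nontrivial null-homotopic knot and $n\ge1$. Then $Y_{1/n}\not\cong Y$.
\end{thm}

In this subsection we assume, for a contradiction, that $f\co Y\to Y_{1/n}$ is an orientation preserving homeomorphism. We have $Q=\Gamma$. This group is residually finite, by \cite{Hem} and geometrization, hence Hopfian. So the surjection $\theta=p_n\circ f_*$ is an automorphism of $\Gamma$, and $p_n$ is an isomorphism. Thus in $G$ we have
\begin{equation}\label{eq:Closure}
\lambda\in\ncl\mu=\ncl{\mu\lambda^n}.
\end{equation}

A loop $x\in\ncl\mu$ lifts to a loop $\wt x$ in the universal cover of $Y$. Let $\wt K$ be the lift of $K$ at the base point, and put
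$$\lk(x)=\sum_{\gamma\in\Gamma}\lk(\wt x,\gamma\wt K)\,\gamma\in\Z\Gamma.$$
This is a homomorphism to the additive group $\Z\Gamma$. It satisfies $\lk(\mu)=1$ and $\lk(gxg^{-1})=\bar g\,\lk(x)$, where $\bar g\in\Gamma$ is the image of $g\in G$. Write
\begin{equation}\label{eq:Word}
\lambda=\prod_jg_j\mu^{\epsilon_j}g_j^{-1},\qquad l=\lk(\lambda)=\sum_j\epsilon_j\bar g_j,\qquad u=\lk(\mu\lambda^n)=1+nl.
\end{equation}
Linking numbers are symmetric, so $l$ is invariant under $\gamma\mapsto\gamma^{-1}$. By (\ref{eq:Closure}), $\mu$ is a product of conjugates of $(\mu\lambda^n)^{\pm1}$, so $u$ has a left inverse in $\Z\Gamma$. Hence $\sigma(u)$ is an invertible symmetric matrix for every $\sigma\co\Gamma\to SO(3)$.

The iteration of $f$ in the next proof is modeled on the last step of \cite{Ni}.

\begin{lem}\label{lem:Positive}
For every $\sigma\co\Gamma\to SO(3)$, the matrix $\sigma(u)$ is positive definite.
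\end{lem}
\begin{proof}
Let $\nu(\sigma)$ be the number of negative eigenvalues of $\sigma(u)$. Since $\sigma(u)$ is always invertible, $\nu$ is locally constant on $\mathcal R=\Hom(\Gamma,SO(3))$.

The cores of the handles of $W_n$, together with null-homotopies of their attaching circles, form $n$ spheres, and $W_n$ is homotopy equivalent to the wedge of $Y$ with these spheres. Their equivariant intersection numbers are the linking numbers in the universal cover of $Y$. So the intersection form of $W_n$ twisted by $\sigma$ is the sum of a zero form and $I+J\otimes\sigma(l)$, with $J$ as in Lemma~\ref{lem:Sign}. The eigenvalues of $J$ are $n,0,\dots,0$, so the twisted signature is $3n-2\nu(\sigma)$.

Let $\rho$ denote the Atiyah--Patodi--Singer invariant. By \cite[Theorem~2.4]{APS2}, $\rho(\partial W_n,\sigma)$ equals $3\,\sign(W_n)$ minus the twisted signature. Using $f$, this reads
\begin{equation}\label{eq:Rho}
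\rho(Y,\sigma\circ\theta)-\rho(Y,\sigma)=2\nu(\sigma)\ge0.
\end{equation}

The function $\rho(Y,\cdot)$ is bounded on $\mathcal R$. Indeed, near a given representation the twisted signature operators form a continuous family on a fixed bundle. Their eta invariants vary continuously, apart from a bounded contribution from the finitely many eigenvalues near zero \cite[Section~2]{APS3}. So $\rho(Y,\cdot)$ is locally bounded, and $\mathcal R$ is compact.

The real algebraic set $\mathcal R$ has finitely many components, so some power $\theta^m$ with $m\ge1$ preserves each of them. Iterating (\ref{eq:Rho}) gives
$$\rho(Y,\sigma\circ\theta^{jm})-\rho(Y,\sigma)\ge2j\,\nu(\sigma)$$
for all $j\ge1$. Therefore $\nu(\sigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Null}]
As in \cite{KMDehn}, we choose a graph which runs along the lines belonging to the two surgeries. Intersection with a Seifert surface gives a character $\omega\co G\to\{\pm1\}$ with $\omega(\mu)=-1$ and $\omega(\lambda)=1$. For any $\varphi\co G\to SU(2)$, applying (\ref{eq:Closure}) to $\varphi$ or to $\omega\varphi$ shows that
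\begin{equation}\label{eq:Lines}
\varphi(\mu)=\pm1\ \text{ or }\ \varphi(\mu\lambda^n)=\pm1\quad\Longrightarrow\quad\varphi(\lambda)=1.
\end{equation}

For small $\varepsilon>0$, let $\chi\co[0,\pi]\to[0,1]$ be a continuous function which vanishes at $0$ and $\pi$ and equals $1$ on $[\varepsilon,\pi-\varepsilon]$. Let $g$ be the odd $2\pi$--periodic function with
$$g(\alpha)=\chi(\alpha)\Big(\frac\pi2-\frac\alpha n\Big)\quad\text{for }0\le\alpha\le\pi.$$
Proposition~\ref{prop:Pillow} gives a representation $\varphi_\varepsilon$ with parameters $\alpha\in[-\pi,\pi]$ and $\beta=\frac\pi2+g(\alpha)$. Since $|g|<\frac\pi2$, we have $0<\beta<\pi$. By (\ref{eq:Lines}), neither $\alpha$ nor $\alpha+n\beta$ lies in $\pi\Z$. But $\alpha+n\beta\in\{0,n\pi\}$ whenever $\chi(|\alpha|)=1$. So $\alpha$ is within $\varepsilon$ of $\pi\Z$.

Choose a sequence $\varepsilon\to0$ along which $\varphi_\varepsilon$ converges, $\alpha$ has constant sign, and $\alpha\to\alpha_0\in\pi\Z$. The limit representation sends $\mu$ to $\pm1$, so its adjoint is a representation $\sigma\co\Gamma\to SO(3)$, and $\beta\to0$ by (\ref{eq:Lines}). Put $a=\alpha-\alpha_0$. We claim that eventually
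\begin{equation}\label{eq:Sector}
a<0,\qquad a+n\beta\ge0.
\end{equation}
If $\alpha<0$, then $\beta$ lies between $|\alpha|/n$ and $\pi/2$. So $\beta\to0$ forces $\alpha_0=0$ and $\beta\ge-a/n$. If $\alpha>0$, then $\beta$ lies between $\pi-\alpha/n$ and $\pi/2$. So $\beta\to0$ forces $n=1$, $\alpha_0=\pi$ and $\beta\ge-a$. This proves the claim.

After multiplying by $\omega$ if necessary, we have $\varphi_\varepsilon(\mu)=e^{ia}$. Now (\ref{eq:Word}) gives
$$e^{i\beta}=1+a\sum_j\epsilon_j\,\varphi_\varepsilon(g_j)\,i\,\varphi_\varepsilon(g_j)^{-1}+O(a^2).$$
Take imaginary parts and divide by $a$. We find that $\beta/a$ converges to a number $\tau$ with $\sigma(l)i=\tau i$. So $1+n\tau$ is an eigenvalue of $\sigma(u)$. By (\ref{eq:Sector}) it is not positive, which contradicts Lemma~\ref{lem:Positive}.
\end{proof}

\section{Cosmetic surgeries}

We keep the notation of Section~3, and use the series of Definition~\ref{defn:Series}.

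\begin{prop}\label{prop:Tower}
Suppose $K\subset Y$ is null-homologous and its homotopy class lies in $\Gamma_1=\Gamma^1$.

{\rm(1)} If $Y\cong Y_{1/n}$ for some $n>0$, then the class of $K$ lies in every $\Gamma_i$.

{\rm(2)} If $Y\cong Y_{1/m}\cong Y_{1/n}$ for some $0<m<n$, then it lies in every $\Gamma^i$.
\end{prop}
\begin{proof}
(1) Since $p_0$ kills $K$, it suffices to prove that
\begin{equation}\label{eq:Tower}
\pi_1(Y_{1/t})_i=p_t^{-1}(Q_i)\quad\text{for }t=0,n\text{ and all }i.
\end{equation}
Every subgroup of $\Gamma$ of index at most $d$ contains $\ncl K$. So $Q$ has as many subgroups of index at most $d$ as $\Gamma$, hence as many as $\pi_1(Y_{1/t})$. This number is finite, so every such subgroup of $\pi_1(Y_{1/t})$ is pulled back from $Q$. This is (\ref{eq:Tower}) for $i=1$.

Assume (\ref{eq:Tower}) for some $i$, and consider the covers given by the finite group $Q/Q_i$. The fundamental group of $\wt Y_{1/t}$ is $\pi_1(Y_{1/t})_i$. So any homeomorphism $Y\to Y_{1/n}$ lifts, and Lemma~\ref{lem:Sign} applies. The kernel of the surjection $H_1(\wt Y)\to H_1(Q_i)$ is generated by the components of $L$, so it is finite. Since $\wt Y_{1/n}\cong\wt Y$, both maps
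$$H_1(\wt Y_{1/t})/\Tors\to H_1(Q_i)/\Tors,\qquad t=0,n,$$
are surjections between free abelian groups of the same rank. They are therefore isomorphisms, which gives (\ref{eq:Tower}) for $i+1$.

(2) We prove in the same way that $\pi_1(Y_{1/t})^i=p_t^{-1}(Q^i)$ for $t=0,m,n$. The case $i=1$ is as above. In the inductive step, the covers given by $Q/Q^i$ satisfy the hypotheses of Lemma~\ref{lem:Concave}, so each $\lambda_j$ is torsion in $H_1(\wt M)$.

Thus $\wt Y_{1/n}$ is obtained from $\wt Y$ by a sequence of surgeries as in Lemma~\ref{lem:Lee}, one for each handle of $\wt W_n$. We may perform them in any order. Since $D(\wt Y_{1/n})=D(\wt Y)$, equality holds at every step, in particular at the first. So every component of $L$ is null-homologous in $\wt Y$, and $H_1(\wt Y)\to H_1(Q^i)$ is an isomorphism. For $t=m,n$, the map $H_1(\wt Y_{1/t})\to H_1(Q^i)$ is then a surjection between isomorphic finitely generated abelian groups, so it is an isomorphism too. This completes the induction.
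\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $e=|\Tors\,H_1(Y)|$. By Lemma~\ref{lem:Residual}, we can choose $d$ so large that $\bigcap\Gamma_i=1$ and that $\Gamma_1$ maps trivially to $H_1(Y)\otimes\Z/e$. Take the cover of $Y$ with fundamental group $\Gamma_1$.

Suppose $K$ is a nontrivial knot which lifts to this cover, and $Y_r(K)\cong Y$ with $r\ne\infty$. If $[K]$ had infinite order in $H_1(Y)$, then we would have $b_1(Y_r(K))=b_1(Y)-1$. So $[K]$ is torsion. It is also divisible by $e$, so it is zero. Hence $r=1/n$, and after reversing the orientation of $Y$ if necessary, $n>0$. By Proposition~\ref{prop:Tower}~(1), $K$ is null-homotopic. This contradicts Theorem~\ref{thm:Null}.

Finally, suppose $K'\subset Y$ has the same oriented exterior as $K$. The meridian of $K'$ gives a slope $r$ with $Y_r(K)\cong Y$. So $r=\infty$, and the homeomorphism of exteriors extends over $Y$.
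\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Two}]
Suppose $Y_{1/t}\cong Y$ for three integers $t$. Replace $(Y,K)$ by $(Y_{1/t},K_t)$ for the smallest of them. This preserves hypotheses (a) and (b), the latter because it says that $Q=1$. So we may assume
$$Y\cong Y_{1/m}\cong Y_{1/n},\qquad0<m<n.$$

In case (a), take $d=1$. By Proposition~\ref{prop:Tower}~(2) and Lemma~\ref{lem:Residual}, $K$ is null-homotopic, contradicting Theorem~\ref{thm:Null}.

In case (b), each $Y_{1/t}$ is a homology sphere. Let $I_t$ be its irreducible instanton homology over $\mathbb F_2$, and let $\delta(t)=\dim I_t$. The $2$--handle cobordism $V_t$ from $Y_{1/(t+1)}$ to $Y_{1/t}$ is negative definite, and $\pi_1(V_t)=Q=1$. We use two results of Daemi, Lidman and Miller Eismeier \cite[Sections~1--3]{DLM}.

\smallskip
(i) There is an exact triangle
$$\cdots\to I_{t+1}\xrightarrow{\ \Phi_t\ }I_t\oplus I_t\to I_{t-1}\to\cdots,$$
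where the components of $\Phi_t$ are induced by $V_t$ with two choices of bundle.

(ii) The Chern--Simons filtration gives an invariant $\ell\in\mathbb R\cup\{\infty\}$ of oriented homology spheres, which is finite when the instanton homology is nonzero. Suppose two maps induced by a simply connected negative definite cobordism from $Z$ to $Z'$ are jointly injective, and $\ell(Z)<\infty$. Then $\ell(Z')<\ell(Z)$.
\smallskip

By (i), $2\delta(t)\le\delta(t+1)+\delta(t-1)$, and equality implies that $\Phi_t$ is injective. The convex function $\delta$ takes the same value at $0,m,n$, so it is constant on $[0,n]$. Hence $\Phi_t$ is injective for $0<t<n$. If the constant value is positive, then (ii) gives
$$\ell(Y_{1/m})<\ell(Y_{1/(m+1)})<\dots<\ell(Y_{1/n}),$$
which is impossible.

Otherwise $I_0=I_1=0$, and Floer's exact triangle \cite{BD} shows that the $0$--surgery on $K$ has vanishing instanton homology for the nontrivial bundle. The boundary of $M$ is incompressible. Also $M$ is irreducible, since $Q=1$ forces any closed summand of $M$ to be simply connected. For such an exterior, \cite[Theorem~1.3]{LPZ} says that the instanton homologies of $Y$ and of the $0$--surgery cannot both vanish. (Its proof uses only Floer's triangle, a cabling argument and \cite[Theorem~7.21]{KMsuture}, so it applies over $\mathbb F_2$.) This is again a contradiction.

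The last assertion of the theorem follows, because a knot with exterior $M$ is determined by its meridian on $\partial M$.
\end{proof}

\begin{rem}
The orientation cannot be ignored in Theorems~\ref{thm:Main} and~\ref{thm:Null}. Let $K\cup C$ be a Whitehead link for which a $(\pm1)$--surgery on $K$ turns $C$ into the right-handed trefoil. Then $K$ is null-homotopic in the lens space $Y=S^3_5(C)$, and by \cite{Moser} this surgery on $K$ yields $-Y$.
\end{rem}

\end{document}
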